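# Excess energy and final phase in the slow merging of two interacting Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the slow merging of two independent condensates in the one-dimensional Gross-Pitaevskii equation, for any repulsive interaction and without a two-mode approximation. We prove that, apart from one critical phase difference, the excess energy vanishes with the merging time $T$, at the sharp rate $T^{-1}\ln T$. A small difference of chemical potentials is allowed. For a ramp with a quicker final step, we obtain explicit asymptotic formulas for the excess energy, the dipole amplitude and the final phase.

## I. Introduction

Two separate condensates must be united whenever a trapped interferometer is read out by recombination, or the reservoir of an atom laser is refilled. Merging has been demonstrated [1], and the resulting excitations depend on the relative phase [2,3]. For independent clouds this phase is random. One would therefore like to know how much energy it deposits, whether a slower merging reduces that energy, and what phase the final cloud acquires.

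Buchmann, Nikolopoulos and Lambropoulos [4] addressed these questions with a one-dimensional Gross-Pitaevskii equation (GPE). For an ideal gas they gave the excess energy $\sin^2(\Delta\varphi_{\rm in}/2)$, which does not decrease with the merging time. For an interacting gas their simulations showed a dark soliton, regarded as adiabatically formed, and a dipole oscillation. They found the final phase to be close to a constant plus the mean initial phase, except near $\Delta\varphi_{\rm in}=\pm\pi$. Unequal chemical potentials were left open. Related simulations appear in [5,6].

Analytical work has relied mostly on the two-mode model [7]. Within it, Yi and Duan [8] argued that the phases lock while the coupling is still weak, and noted that the model is not justified at strong overlap. The rigorous two-mode reductions of [9] concern static wells and small amplitudes. Adiabatic theorems for the GPE [10,11] follow a stationary state of a fixed family of traps. Here the initial state is far from the ground state, and the initial gap is exponentially small.

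Our aim is to follow the full GPE from independent clouds to complete overlap. We borrow the ideas of almost invariant slow manifolds [12] and symplectic modulation [13], as well as a known Painlevé III connection formula [14]. A Painlevé equation was used earlier to compute the change of an action in a different condensate problem [15].

## II. The system

### A. Model of the merging

We adopt the model of [4]. In oscillator units, with $\|\Psi\|=1$ and fixed $g>0$,

$$
i\dot\Psi=h\Psi+g|\Psi|^2\Psi,\qquad h=-\tfrac12\partial_x^2+\tfrac12(|x|-d)^2,\qquad d(t)=l\cos^2\frac{\pi t}{2T}. \tag{1}
$$

To keep the clouds initially independent as $T\to\infty$, we let their separation grow slowly:

$$
4\ln T\le l^2=O(\ln T).
$$

Let $f_N>0$ be the ground state of one harmonic trap with $\|f_N\|^2=N$, and let $\mu_N$ be its chemical potential. Put $f=f_{1/2}$ and $\kappa=d\mu_N/dN|_{N=1/2}>0$. The initial state is the normalized multiple of

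$$
e^{i\varphi_L}f_{N_L}(x+l)+e^{i\varphi_R}f_{N_R}(x-l),\qquad N_L+N_R=1. \tag{2}
$$

We write $\Delta\varphi_{\rm in}=\varphi_R-\varphi_L$ and $\Delta\mu=\mu_{N_R}-\mu_{N_L}$.

Let $\psi>0$ be the normalized ground state at separation $d$, with chemical potential $\mu(d)$, and set

$$
L=h+g\psi^2-\mu,\qquad L_+=L+2g\psi^2 .
$$

Then $L\psi=0$. The lowest odd eigenfunction of $L$ is $\eta$, normalized and positive for $x>0$, with eigenvalue $\lambda$. The projector orthogonal to $\psi$ and $\eta$ is $Q$. The energy above the ground state is exactly

$$
\mathcal E=(\Psi,L\Psi)+\tfrac g2\|\sigma\|^2,\qquad \sigma=|\Psi|^2-\psi^2. \tag{3}
$$

Its final value is the excess energy $U$.

The lowest odd Bogoliubov mode, or Josephson mode, is defined by

$$
L_+A=\omega B,\qquad LB=\omega A,\qquad (A,B)=1. \tag{4}
$$

On odd functions restricted to $x>0$, both $L^{-1}$ and $L_+^{-1}$ have positive kernels. By the Perron-Frobenius theorem, $\omega(d)$ is simple and its mode is the only positive one. At $d=0$ it is therefore the dipole mode $A=-\sqrt2\psi'$, $B=\sqrt2x\psi$, with $\omega=1$.

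We use $\langle u,v\rangle=\mathrm{Re}(u,v)$, $\|u\|_1^2=(u,hu)$ and $\|u\|_2=\|hu\|$. Both norms control the supremum norm and products, uniformly in $d$. The letter $K$ denotes constants. We write $a\lesssim b$, or $a=\tilde O(b)$, for $|a|\le T^{o(1)}b$.

### B. Well-separated traps

Put $\rho=e^{-d^2/2}$, and let $O(\rho^{b-})$ mean $O(\rho^{b'})$ for every $b'<b$.

By localization in the two wells, the low spectra of $L$ and $L_+$ in each parity sector approach those of a single trap. Hence $L_+\ge K^{-1}$ and $L\ge K^{-1}Q$ uniformly in $d$. Since $\partial_dh$ is uniformly $h$-bounded, differentiating the stationary equations shows that $\psi,\eta,\mu,\lambda$ have bounded derivatives of every order. Moreover,

$$
\psi,\ \eta=f(x-d)\pm f(x+d)+O(\rho^{1-})\quad\text{in }\|\cdot\|_2. \tag{5}
$$

Indeed, the even combination solves the stationary GPE up to $O(\rho^{1-})$. Localization and the implicit function theorem give an exact solution that close to it. This solution is the lowest eigenfunction of its own $L$, so by (3) it is the ground state. The odd combination is then a quasimode of $L$.

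To find $\lambda$, we use

$$
\psi\eta'-\eta\psi'=2\lambda\int_x^\infty\psi\eta . \tag{6}
$$

At $x=0$ this gives $\psi(0)\eta'(0)=\lambda[1+O(\rho^{1-})]$. Let $F(\xi)=f(\xi)\int_0^\xi f^{-2}$. This is a growing solution of $F''=(\xi^2+2gf^2-2\mu_{1/2})F$, with the standard expansion

$$
F'/F=\xi-(\mu_{1/2}+\tfrac12)/\xi+O(\xi^{-3}). \tag{7}
$$

In the variable $\xi=d-x\in[0,d]$, both $\psi$ and $\eta$ solve the same equation with the potential changed by $O(\rho^{1-})$. For either equation, let $\tilde F$ be the solution with the Cauchy data of $F$ at $\xi=0$. Its Volterra kernel is bounded by $F(\xi)f(\xi')$, and $fF$ is bounded. Thus $\tilde F(d)$ and $\tilde F'(d)$ agree with $F(d)$ and $F'(d)$ to relative accuracy $O(\rho^{1-})$. Constancy of the Wronskians gives $\psi(0)F'(d)\simeq\eta'(0)F(d)\simeq1$ to the same accuracy, so

$$
\lambda=\frac{1+O(\rho^{1-})}{F(d)F'(d)}. \tag{8}
$$

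We also need

$$
\|\eta^2-\psi^2\|=O(\rho^{2-}),\qquad \|\eta^2-\psi^2\|_1=O(\rho^{3/2-}). \tag{9}
$$

Since $\psi$ is convex away from the wells, $\psi(x)\le K\psi(x')$ whenever $x'$ lies between $x>0$ and $d$. Divide (6) by $\psi^2$ and integrate from $d$. With $k=\eta(d)/\psi(d)$, we obtain

$$
0\le\psi(k\psi-\eta)\le K\lambda d\quad(0<x<d),\qquad |\eta-k\psi|\le K\lambda(x-d)\quad(x>d).
$$

Normalization gives $k^2=1+O(\lambda d^2)$, and the first bound in (9) follows. The second follows by interpolation with (5).

The errors in (5), (8) and (9) have bounded derivatives of all orders in $d$ and, locally, in $g$. By the Landau-Kolmogorov interpolation inequality, these estimates may therefore be differentiated. In particular,

$$
\Omega\equiv\sqrt{\kappa\lambda}=\rho^{1+o(1)},\qquad (\ln\Omega)'=-d+O(1/d),\qquad (\ln\Omega)''=O(1), \tag{10}
$$

and the higher derivatives of $\ln\Omega$ are polynomially bounded.

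## III. Slow merging

The phases lock near $d_T=\sqrt{2\ln T}$, where $\Omega$ grows at the logarithmic rate

$$
\gamma=\frac{\pi}{T}\,d_T^{3/2}(l-d_T)^{1/2}\asymp\frac{\ln T}{T}.
$$

Let $t_c$ be the first time at which $\Omega=\gamma$. Define a detuning and an effective phase difference by

$$
\nu=-\frac{\Delta\mu}{\gamma},\qquad
\delta=\Delta\varphi_{\rm in}-\Delta\mu\,t_c+\nu\ln8+4\arg\Gamma\!\left(\tfrac12+\tfrac{i\nu}4\right), \tag{11}
$$

with the continuous branch of the argument that vanishes at $\nu=0$. We choose $\varphi_R$ modulo $2\pi$ so that $|\delta|\le\pi$. We assume that $\nu$ and $\delta$ have finite limits as $T\to\infty$, with $\lim|\delta|<\pi$. For identical condensates, $\nu=0$ and $\delta=\Delta\varphi_{\rm in}$.

All our results are governed by the action

$$
\boxed{\,I=\frac{4\gamma}{\pi\kappa}\,\ln\frac{\cosh(\pi\nu/4)}{\cos(\delta/2)}\,}. \tag{12}
$$

**For every $g>0$ there are constants $d_0$ and $K$, depending only on $g$, for which the following statements hold as $T\to\infty$.**

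**(i)** When the ramp (1) reaches any fixed $d\ge d_0$, the energy is $\mathcal E=\omega(d)I+o(\gamma)$.

**(ii)** At the end of the ramp (1),

$$
K^{-1}I-o(\gamma)\le U\le KI+o(\gamma). \tag{13}
$$

**(iii)** Let $t_0$ be the time at which $d=d_0$. Consider the two-step ramp which follows (1) until $t_0$ and then finishes as

$$
d(t)=d_0\cos^2\frac{\pi(t-t_0)}{2\tau},\qquad \tau=T^{1/3}. \tag{14}
$$

At $t_{\rm f}=t_0+\tau$, the excess energy, the dipole amplitude $C$ and the phase $\varphi_{\rm f}=\arg(\psi,\Psi)$ satisfy

$$
U=I+o(\gamma),\qquad C^2=2I+o(\gamma), \tag{15}
$$

$$
\varphi_{\rm f}=\alpha+\frac{\varphi_L+\varphi_R}{2}-\Lambda U+o(1)\pmod{2\pi}, \tag{16}
$$

where $\alpha=-\int_0^{t_{\rm f}}\mu\,dt$ and $\Lambda=\int_0^{t_{\rm f}}g\,\partial_g\omega\,dt$.

### A. Separation of the slow variables

We first treat $t\le t_0$. Write $e^{i\int_0^t\mu}\Psi=a+w$, where $w=Qw$ and

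$$
a=a_0\psi+a_1\eta,\qquad a_0\pm a_1=\sqrt{1+m\pm y}\;e^{i(\theta\pm\varphi/2)}.
$$

Thus $\theta$ is the mean phase, $\varphi$ the relative phase and $y$ the imbalance. The GPE is equivalent to

$$
\begin{aligned}
i\dot a_0&=g(\psi,\sigma(a+w))+i(\dot\psi,w),\\
i\dot a_1&=\lambda a_1+g(\eta,\sigma(a+w))+i(\dot\eta,w),\\
iQ\dot w&=Lw+gQ\sigma(a+w)-i(a_0\dot\psi+a_1\dot\eta),
\end{aligned} \tag{17}
$$

with $\sigma=m\psi^2+y\psi\eta+|a_1|^2(\eta^2-\psi^2)+2\mathrm{Re}(\bar aw)+|w|^2$.

*Approximate solutions.* The phase $\varphi$ need not be small, but $q=\Omega\varphi$ will be. We assign degree one to $m,y,q,w$, and degree $j$ to $v_j=d^{(j)}(t)$. Coefficients may depend on $(\varphi,d)$. We call them tame if they and each of their derivatives are bounded by a power of $d$.

In terms containing $\lambda$ or $\eta^2-\psi^2$, we replace one factor $\sin(\varphi/2)$, when present, by $q\sin(\varphi/2)/(\Omega\varphi)$. By (9) and (10) the resulting coefficients are tame and small. We treat $q$ as an independent variable with $\dot q=\Omega\dot\varphi+(\ln\Omega)'v_1q$.

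Now $\sigma,\dot\theta,\dot\varphi$ start at degree one, and $\dot m$ starts at degree two. With $\tilde a=a_0\eta+a_1\psi$, Eq. (17) gives

$$
\dot y=2\,\mathrm{Im}(\bar a_0a_1)\Big[\lambda+g\!\int\!\sigma(\eta^2-\psi^2)\Big]+2g\,\mathrm{Im}(\tilde a,\sigma w)+2\langle a_0\dot\eta+a_1\dot\psi,w\rangle ,
$$

whose part of degree one is exactly $\lambda\sin\varphi$. Hence the degree-one parts of $\dot m,\dot y,\dot q$ all have coefficients $O(\Omega)$.

Insert $w=e^{i\theta}(W_1+\dots+W_5)$, with $W_k$ a polynomial of degree $k$ in $m,y,q,v_j$. The operations $\dot\varphi\partial_\varphi$, $v_1\partial_d$ and $v_{j+1}\partial_{v_j}$ raise the degree. At degree $k$, the last equation of (17) therefore reads

$$
\big[L+2gQ\,a^0\,\mathrm{Re}(\overline{a^0}\,\cdot)\big]W_k+O(\Omega)[W_k]=\text{known terms},
$$

where $a^0=\psi\cos\frac\varphi2+i\eta\sin\frac\varphi2$. The first operator is at least $K^{-1}$ on the range of $Q$. The small term is bounded in $\|\cdot\|_2$. It is linear in $W_k$ for $k\ge2$, and at most quadratic for $k=1$. If $d_0$ is large enough, contraction determines each $W_k$ uniquely, with coefficients that are tame in $\|\cdot\|_2$.

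We obtain a family $e^{i\theta}\Phi=a+w$, together with *reduced equations* for $(\theta,\varphi,m,y)$, given by the first two lines of (17). Along these equations the family solves the GPE with a tame residual of degree six in $\|\cdot\|_1$. By uniqueness, the construction respects parity and time reversal.

The degree-one solution can be identified from two isolated clouds of masses $(1+m\pm y)/2$ that move with their traps. In the right well, up to $O(\rho^{1/2})$ in the coefficients,

$$
W_1=e^{i\varphi/2}\Big[\tfrac12(m+y)(\partial_Nf-f)+iv_1\xi f\Big]_{\xi=x-d}. \tag{18}
$$

The left well is its mirror image, with $(\varphi,y)\to(-\varphi,-y)$. This follows by substitution, using (5) and the single-trap identities $L_+\partial_Nf=\kappa f$, $L_+f=2gf^3$ and $L(\xi f)=-f'$. Put $Z=|m|+|y|+|q|+l/T$. At degree one we then have

$$
\dot\varphi=-\kappa y+O(\rho^{1/2}Z),\qquad \dot\theta=-\tfrac12\kappa m+O(\rho^{1/2}Z), \tag{19}
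$$

and the errors may be differentiated in $\varphi$.

*Stability.* Let $e_j$ be the four tangent vectors $i\Phi,\partial_\varphi\Phi,\partial_m\Phi,\partial_y\Phi$, with $q=\Omega\varphi$ restored. To leading order they are

$$
ia,\qquad \tfrac i2\tilde a+O(\Omega),\qquad \tfrac12a+\partial_mW_1,\qquad \tfrac12\tilde a+\partial_yW_1 ,
$$

taken at $\theta=0$. The matrix $\langle ie_j,e_k\rangle$ is thus uniformly invertible. Near the family, we may redefine the four parameters so that the exact solution is

$$
\Psi=e^{i\theta-i\int_0^t\mu}(\Phi+r),\qquad \langle ie_j,r\rangle=0. \tag{20}
$$

By (5) and (18), the state (2) has $\|r\|_1\lesssim T^{-2}$. Normalization gives $m=-\|Q\Phi\|^2-\|r\|^2$.

We argue by continuity in time, assuming

$$
y^2+q^2\le l^{1/4}\gamma(\Omega+\gamma),\qquad \|r\|_1\le T^{-5/4}. \tag{21}
$$

Both bounds hold initially, and they imply $Z\lesssim T^{-1/2}$. We improve the second bound here and the first in Sec. III B. They therefore persist until $t_0$.

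Differentiate the constraints in (20). The terms linear in $r$ cancel, because the $e_j$ solve the linearized GPE modulo tangent vectors and the differentiated residual. The parameters consequently obey the reduced equations up to $\tilde O(\|r\|^2+T^{-3})$, and

$$
\dot r=-i\mathcal Hr+R,\qquad \|R\|\lesssim\|r\|_1\|r\|+T^{-3},\qquad \|R\|_1\lesssim\|r\|_1^2+T^{-3}.
$$

Here $\mathcal H$ is the real-linear symmetric operator

$$
\mathcal H=L+\dot\theta+g(|\Phi|^2-\psi^2)+2g\Phi\,\mathrm{Re}(\bar\Phi\,\cdot)+\sum_j ie_j\langle ie_j,\cdot\rangle ,
$$

with $\dot\theta$ taken from the reduced equations. The last sum vanishes on $r$, so we are free to include it. Since $L$ controls the range of $Q$ and the sum controls the remaining four real directions, $K^{-1}h\le\mathcal H\le Kh$.

An energy estimate alone is insufficient, because $\mathcal H$ oscillates at the Josephson frequency. We use the number of quasiparticles instead. The operator $G=-i\mathcal H$ is skew-adjoint for the form $\mathcal H$. Define

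$$
\mathcal N=\mathcal H|G|^{-1}=\frac2\pi\int_0^\infty\big(-i\mathcal Hi+s^2\mathcal H^{-1}\big)^{-1}ds .
$$

For $\mathcal H=h$ the integral equals one. Comparison of quadratic forms gives $K^{-1}\le\mathcal N\le K$, and shows that $\mathcal N$ is tame. The operator $G$ is also skew-adjoint for $\mathcal N$, so only $\dot{\mathcal N}$ and $R$ can change $\langle r,\mathcal Nr\rangle$.

With $\zeta=(m,y,q,v_1)$, we have

$$
\dot{\mathcal N}=\sum_j\zeta_j\mathcal N_j+O(d^KZ^2),\qquad \dot\zeta=D\zeta+O(d^KZ^2),\qquad D=O(\Omega),
$$

where each $\mathcal N_j$ is a directional derivative of $\mathcal N$ in its parameters. We now remove the term linear in $\zeta$.

The operator $\mathcal J=G|G|^{-1}=-i\mathcal N$ satisfies $\mathcal J^2=-1$. Differentiating this identity shows that $\mathcal N^{-1}\mathcal N_j$ anticommutes with $\mathcal J$. For any bounded $\mathcal Y$ with that property, the spectral theorem shows that $[\mathcal X,G]=\mathcal Y$ is solved by

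$$
\mathcal X=\frac{\mathcal J}{2\pi}\int_{-\infty}^\infty(G-s)^{-1}\mathcal Y\,(G-s)^{-1}ds .
$$

The integral divides each matrix element by a sum of two positive frequencies, so no small denominators arise. Since $\|(G-s)^{-1}\|\le K/(1+|s|)$, this solution map is uniformly bounded and tame. It also preserves anticommutation with $\mathcal J$. For large $d_0$, a Neumann series therefore solves

$$
[\mathcal X_j,G]+\sum_kD_{kj}\mathcal X_k=\mathcal N^{-1}\mathcal N_j .
$$

The form $P=\langle r,\mathcal N(1-\sum_j\zeta_j\mathcal X_j)r\rangle$ is equivalent to $\|r\|^2$, and by construction

$$
|\dot P|\le Kd^KZ^2P+K\|R\|\sqrt P .
$$

By (10) and (21), $\int d^KZ^2dt=O(l^{1/4}\gamma T/\sqrt l)=O(l^{7/4})=o(\ln T)$. Gronwall's inequality gives $\|r\|\lesssim T^{-2}$. We use this in

$$
\tfrac{d}{dt}\langle r,\mathcal Hr\rangle\lesssim\big(Z\|r\|+\|R\|_1\big)\|r\|_1
$$

and conclude that

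$$
\|r\|\lesssim T^{-2},\qquad \|r\|_1\lesssim T^{-3/2}. \tag{22}
$$

This improves the second bound in (21). The reduced equations hold with errors $\tilde O(T^{-3})$.

### B. Energy

*Phase locking.* Let $t_1$ be the time at which $\Omega=T^{-0.9}$. For $t\le t_1$ we have $Z\lesssim T^{-0.95}$. Take a smooth odd function $\chi$ equal to $\mathrm{sgn}\,x$ for $|x|\ge1$, and set

$$
p=-\kappa\int\chi|\Psi|^2=-\kappa y+\tilde O(T^{-1.85}).
$$

The continuity equation gives $\dot p=-\kappa\int\chi'\,\mathrm{Im}(\bar\Psi\Psi')$. In $H^1(-1,1)$, Eqs. (5), (18) and (22) give $a\lesssim T^{-0.9}$ and $Q\Phi+r\lesssim T^{-1.4}$. The current carried by $a$ follows from (6). Together with (19), this yields

$$
\dot\varphi=p+\tilde O(T^{-1.4}),\qquad \dot p=-\Omega^2\sin\varphi+\tilde O(T^{-2.3}). \tag{23}
$$

The initial values are $\varphi=\Delta\varphi_{\rm in}$ and $p=-\Delta\mu$, up to $\tilde O(T^{-2})$.

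Put $\hat\gamma=\dot\Omega/\Omega$. By (10), $d(t_c)=d_T+o(1)$, and $\hat\gamma/\gamma\to1$ for bounded $\gamma(t-t_c)$. We have $\hat\gamma\ge\gamma/2$ for $d(t_c)\le d\le d(t_c)+1$, while $\Omega T\to0$ at larger $d$. Hence, until $t_c-M/\gamma$, the pair $(\varphi,p/\gamma)$ differs from free rotation by $O(e^{-M/2})+o(1)$.

Set $z=e^{\gamma(t-t_c)}$. By continuous dependence, $(\varphi,p/\gamma)$ converges to $(\Theta,z\Theta')$ on compact subsets of $z>0$, where

$$
\Theta''+\frac{\Theta'}z+\sin\Theta=0,\qquad \Theta=s+\nu\ln z+o(1)\quad(z\to0). \tag{24}
$$

Here $s$ and $\nu$ stand for the limits of $\Delta\varphi_{\rm in}-\Delta\mu\,t_c$ and $-\Delta\mu/\gamma$.

Equation (24) is a form of Painlevé III, and we use the following result of Novokshenov [14]. For real $s,\nu$, let $\delta=s+\nu\ln8+4\arg\Gamma(\frac12+\frac{i\nu}4)$. If $\cos(\delta/2)\ne0$, then $\Theta$ tends to a multiple of $2\pi$, and

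$$
\lim_{z\to\infty}z\Big(\Theta'^2+4\sin^2\frac\Theta2\Big)=\frac{16}\pi\ln\frac{\cosh(\pi\nu/4)}{|\cos(\delta/2)|}. \tag{25}
$$

Capture of the damped pendulum (24) by a given well is an open condition. The multiple of $2\pi$ is therefore constant on the connected set $|\delta|<\pi$, and it is zero because $s=\nu=0$ gives $\Theta=0$.

Define $J_0=[p^2+4\Omega^2\sin^2(\varphi/2)]/(4\kappa\Omega)$. By (25), at the time when $\Omega=M\gamma$, the ratio $(J_0-I)/\gamma$ tends to zero as first $T\to\infty$ and then $M\to\infty$.

From that time until $t_1$, we have $\hat\gamma\asymp\gamma$ and $d\hat\gamma/dt=O(\gamma^2)$. As long as $J_0=O(\gamma)$, we also have $\varphi^2=O(\gamma/\Omega)$. Equation (23) then gives

$$
\frac d{dt}\Big(4\kappa J_0+\frac{\hat\gamma}\Omega p\varphi\Big)
=\hat\gamma\Omega\Big(4\sin^2\frac\varphi2-\varphi\sin\varphi\Big)+p\varphi\,\frac d{dt}\frac{\hat\gamma}\Omega+\tilde O(T^{-2.3}).
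$$

The first two terms on the right are $O(\gamma^3/\Omega)$, which integrates to $O(\gamma/M)$. Therefore $J_0(t_1)=I+o(\gamma)$. These estimates also give $y^2+q^2=O(\gamma(\Omega+\gamma))$ on $[0,t_1]$, which improves (21) there.

*Small Josephson oscillations.* On $[t_1,t_0]$ put $\epsilon=1/(\Omega T)\le T^{-0.1}$. By (21),

$$
\varphi\lesssim\epsilon^{1/2},\qquad y,q\lesssim\Omega\epsilon^{1/2},\qquad v_j\lesssim(\Omega\epsilon)^j .
$$

Eliminate $m$ by normalization. Parity makes $\dot\varphi$ and $\dot y$ odd in $(\varphi,y)$. Under time reversal, $\varphi\to-\varphi$ and $v_j\to(-1)^jv_j$, the velocity $\dot\varphi$ is even and $\dot y$ is odd. Every term of $\dot y$ other than $\lambda\sin\varphi$ has degree at least two. Taylor expansion thus leaves only

$$
\begin{aligned}
\dot\varphi&=-\beta y+b_1v_1\varphi+b_2\varphi^2y+b_3y^3+\tilde O(\Omega\epsilon^{5/2}),\\
\dot y&=\lambda\varphi+b_4v_1y+b_5\Omega^2\varphi^3+b_6\varphi y^2+\tilde O(\Omega^2\epsilon^{5/2}),
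\end{aligned}
$$

with tame $b_j(d)$ and $\beta=\kappa+O(\rho^{1/2})$.

At $\varphi=y=v_j=0$, the vector $\partial_y\Phi$ is real and $\partial_\varphi\Phi=ib$ is imaginary. The linearized GPE gives $L_+\partial_y\Phi=\beta b$ and $Lb=\lambda\partial_y\Phi$. Only one odd frequency is small, so $\omega^2=\beta\lambda$.

Let $S(d)=(\partial_y\Phi,b)=\frac14+O(\Omega)$. The linearized GPE conserves the symplectic product of two solutions. At first order in $v_1$, this states that $S'+(b_1+b_4)S=0$. In the variables $X=\sqrt{S\beta/\omega}\,y$ and $Y=\sqrt{S\lambda/\omega}\,\varphi$, the linear part is therefore traceless:

$$
\begin{aligned}
\dot X&=\omega Y+c_0v_1X+c_1Y^3+c_2X^2Y+\tilde O(\epsilon T^{-3/2}),\\
\dot Y&=-\omega X-c_0v_1Y+c_3XY^2+c_4X^3+\tilde O(\epsilon T^{-3/2}).
\end{aligned} \tag{26}
$$

The $c_j$ are tame and $X,Y\lesssim T^{-1/2}$. Put $J=X^2+Y^2$. Direct differentiation gives

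$$
\frac d{dt}\Big[J+\frac{4c_0v_1XY+(c_1+c_3)Y^4-(c_2+c_4)X^4}{2\omega}\Big]\lesssim\epsilon T^{-2}.
$$

The added term is $\tilde O(\epsilon/T)$, and $J(t_1)=J_0(t_1)+o(\gamma)$. Hence

$$
J(t)=J(t_1)+\tilde O(T^{-1.1})=I+o(\gamma),\qquad t_1\le t\le t_0. \tag{27}
$$

This improves (21) and completes the continuity argument. At fixed $d\ge d_0$ we have $\Phi+r=\psi+XA+iYB+\tilde O(T^{-1})$ in $\|\cdot\|_1$. By (3) and (4), $\mathcal E=\omega J+\tilde O(T^{-3/2})$, which proves (i).

*Strong overlap.* Let $\psi_N$ be the derivative of the double-well ground state with respect to its mass, so that $L_+\psi_N=(\partial_N\mu)\psi$ and $(\psi_N,\psi)=\frac12$. We now write

$$
\Psi=e^{i\theta-i\int_0^t\mu}(\psi+u),\qquad u=u_1+iu_2,\qquad (\psi_N,u_2)=0. \tag{28}
$$

Normalization gives $2(\psi,u_1)=-\|u\|^2$, and the GPE becomes

$$
\begin{aligned}
\dot u_1+\dot\psi-\dot\theta u_2&=Lu_2+2g\psi u_1u_2+g|u|^2u_2,\\
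-\dot u_2-\dot\theta(\psi+u_1)&=L_+u_1+g\psi(3u_1^2+u_2^2)+g|u|^2u_1 .
\end{aligned} \tag{29}
$$

Project the second line on $\psi_N$. Since $\partial_NL=2g\psi\psi_N-\partial_N\mu$ and $\partial_NL_+=6g\psi\psi_N-\partial_N\mu$, we find, uniformly in $d$,

$$
\dot\theta=-(u_1,\partial_NL_+u_1)-(u_2,\partial_NL\,u_2)+O(\|u\|_1^3+|\dot d|\,\|u\|). \tag{30}
$$

For $0\le d\le d_0$, the gap of $L$ is bounded below, so $\mathcal E\asymp\|u\|_1^2$. The energy obeys $\dot{\mathcal E}=\dot d\int(\partial_dh)\sigma$. We use $(\partial_dh-\partial_d\mu)\psi=-L_+\partial_d\psi$ and then (29) to rewrite this as

$$
\dot{\mathcal E}=-2(\dot\psi,L_+u_1)+O(|\dot d|\mathcal E)=2(\dot\psi,\dot u_2)+O(|\dot d|\mathcal E).
$$

We arrive at a corrected energy estimate, similar in spirit to that of [11]:

$$
\Big|\frac d{dt}\big[\mathcal E-2(\dot\psi,u_2)\big]\Big|\le K|\dot d|\,\mathcal E+K(|\ddot d|+\dot d^2)\sqrt{\mathcal E}.
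$$

While $\mathcal E\le l\gamma$, the correction and the integral of the last term are both $\tilde O(T^{-3/2})$. Since $\int_{t_0}^T|\dot d|\,dt=d_0$, Gronwall's inequality shows that $\mathcal E$ changes by at most a factor $e^{Kd_0}$ in either direction, up to $o(\gamma)$. In particular it stays below $l\gamma$. This proves (ii).

It follows that the final density differs from $\psi^2$ by $O(\sqrt\gamma)$, uniformly in $x$. The soliton seen in [4] for $|\Delta\varphi_{\rm in}|<\pi$ therefore disappears in the slow limit. The critical value must be excluded, because identical clouds with $\Delta\varphi_{\rm in}=\pi$ form an odd state at all times.

### C. Center of mass motion

We now finish with the ramp (14). It is slow compared with the trap period, but too short for the small excitations to interact.

We first construct an even approximate solution $u_b=i\dot d\,\vartheta+u^{(2)}$ of (29). The real functions $\vartheta,u^{(2)}$ and the rate $\dot\theta_b$ are determined by

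$$
L\vartheta=\partial_d\psi,\qquad (\psi_N,\vartheta)=0,
$$

$$
L_+u^{(2)}+\dot\theta_b\psi=-\partial_t(\dot d\vartheta)-g\psi\dot d^2\vartheta^2,\qquad 2(\psi,u^{(2)})=-\dot d^2\|\vartheta\|^2 .
$$

These equations are solvable because $\partial_d\psi\perp\psi$ and $(\psi,L_+^{-1}\psi)>0$. The residual is $O(\tau^{-3})$, and $u_b=O(\tau^{-2})$ at both ends of the ramp.

The difference $\tilde u=u-u_b$ obeys the Bogoliubov equation with generator $G_0(\tilde u_1,\tilde u_2)=(L\tilde u_2,-L_+\tilde u_1)$. There is in addition a parity-preserving linear term $O(\tau^{-1})$ and a source $O(\|\tilde u\|_1^2+\tau^{-3})$. The form $(\tilde u_1,L_+\tilde u_1)+(\tilde u_2,L\tilde u_2)$ is coercive under the constraint in (28), and it varies at the rate $O(\tau^{-1})$. Gronwall's inequality gives $\|\tilde u\|_1\lesssim T^{-1/2}$. The integrated source is then $\tilde O(T^{-2/3})$, and so is the even part of $\tilde u$.

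Up to errors of the same size, the odd part obeys

$$
\dot{\tilde u}_1=L\tilde u_2+2g\dot d\psi\vartheta\,\tilde u_1,\qquad
\dot{\tilde u}_2=-L_+\tilde u_1-2g\dot d\psi\vartheta\,\tilde u_2 .
$$

Write it as $XA+iYB+u_\perp$, with $X=(B,\tilde u_1)$ and $Y=(A,\tilde u_2)$. The remainder $u_\perp$ is driven by terms $O(\tau^{-1})(X\pm iY)$. Since $\omega$ is simple, $G_0\pm i\omega$ is boundedly invertible on the complementary odd subspace. One integration by parts, as in Kato's adiabatic theorem [16], gains a factor $\tau^{-1}$ and gives $\|u_\perp\|_1\lesssim T^{-2/3}$.

Because $(A,B)=1$, the pair $(X,Y)$ again obeys a traceless linear system of the form in (26). The same correction proportional to $XY$ yields

$$
U=J(t_0)+\tilde O(T^{-7/6}), \tag{31}
$$

where we used $\omega(0)=1$.

In the final harmonic trap, the center of mass oscillates exactly at unit frequency. From the dipole mode in Sec. II A, its position and momentum are $\sqrt2X$ and $\sqrt2Y$, up to $\tilde O(T^{-2/3})$. Hence $C^2=2U+o(\gamma)$, which proves (15). To leading order, all of the excess energy is in the dipole oscillation.

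### D. Final phase

Initially $\theta=(\varphi_L+\varphi_R)/2+o(1)$. Let $t_2$ be the time at which $\Omega=T^{-0.01}$.

On $[0,t_1]$, Eq. (19) gives $\dot\theta\lesssim T^{-1.4}$. On $[t_1,t_2]$ we use parity, by which the coefficients of $y$ and $q$ in $\dot\theta$ are odd in $\varphi$. Thus

$$
\dot\theta\lesssim\rho^{1/2}\big[|\varphi|(|y|+|q|)+|v_1|\big]+Z^2\lesssim T^{-1.005}.
$$

The mean phase therefore changes by $o(1)$ before $t_2$.

On $[t_2,t_0]$, the definitions (20) and (28) of $\theta$ agree up to $o(1)$. Here $u=XA+iYB+\tilde O(T^{-0.99})$ and $\|u\|_1\lesssim T^{-0.495}$, so the errors in (30) integrate to $o(1)$. Differentiating (4) gives

$$
(A,\partial_NL_+A)+(B,\partial_NL\,B)=2\partial_N\omega=2g\,\partial_g\omega ,
$$

since $\omega$ depends on $g$ and $N$ only through their product. Equation (30) becomes $\dot\theta=-Jg\,\partial_g\omega$, plus a multiple of $X^2-Y^2$ with coefficient $\tilde O(T^{0.01})$. By (26), $X^2-Y^2=-\omega^{-1}d(XY)/dt$ to leading order, and integration by parts shows that this term contributes $o(1)$.

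By (27) and (31), we may replace $J$ by $U$ in the remaining integral. During the last step $\dot\theta=O(\tau^{-2})$, which also contributes $o(1)$. Finally, Sec. II B gives $\partial_g\omega=O(\rho^{1-})$, so the intervals $[0,t_2]$ and $[t_0,t_{\rm f}]$ contribute $o(1)$ to $\Lambda U$. This proves (16).

The first two terms of (16) have the form proposed in [4]. The third does not vanish in the slow limit. Equations (7) and (8) give

$$
\partial_g\ln\omega=(\partial_g\mu_{1/2})\ln d+O(1),
$$

which is positive for $d\ge d_0$ if $d_0$ is large enough. Thus $\Lambda\asymp T/\sqrt l$, and $\Lambda U$ grows as $(\ln T)^{3/2}$ unless $\nu$ and $\delta$ both tend to zero. The excitation is small, but it shifts the chemical potential for a long time.

## IV. Summary and Outlook

We have followed the merging of two independent condensates through the full one-dimensional GPE, at any fixed repulsive interaction. Away from one critical phase, slow merging produces the ground state. For identical clouds with $0<|\Delta\varphi_{\rm in}|<\pi$, and with the ramp of [4],

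$$
U\asymp\frac{\ln T}{T}\,\ln\frac1{\cos(\Delta\varphi_{\rm in}/2)} .
$$

The ideal gas retains the energy $\sin^2(\Delta\varphi_{\rm in}/2)$, so the limits $g\to0$ and $T\to\infty$ do not commute. Equation (12) extends the law to chemical potentials that differ by $O(\gamma)$. For the two-step ramp we have also determined the exact prefactor, the dipole amplitude and the interaction correction to the mean-phase rule.

For the single ramp (1), we have not determined the prefactor in (13) or the final phase. The breathing frequency of the final trap is below twice the dipole frequency [17], whereas at large separation the lowest even frequency exceeds $2\omega$. A 2:1 resonance is therefore always crossed, and the step (14) passes it before it can act.

The results are asymptotic and do not fix the accuracy of (12) at the merging times $T\approx23$ simulated in [4]. A slow passage through the resonance, large differences of chemical potential, and the extension to three dimensions are not treated here.
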